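\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{definition}[equation]{Definition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{remark}[equation]{Remark}
\newtheorem{lemmaA}{Lemma}[section]

\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Area}{\mathrm{Area}}
\newcommand{\inte}{\operatorname{int}}

\begin{document}
\title[The Poisson bracket theorem on surfaces]{A Short Proof of the Poisson Bracket Theorem on Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Payette's lower bounds on the Poisson bracket invariant of a partition of unity subordinate to a cover of a closed symplectic surface by discs. The proof orders the level circles around a point by the area they enclose. It is the same in every genus, and it uses neither covering spaces nor perturbations. On the sphere it requires only that no two discs cover the surface, which improves the known constants and answers a question of Payette.
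\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and results}

The \emph{Poisson bracket invariant} $pb(\F)$, due to Polterovich \cite{P1}, records how far the functions in a partition of unity $\F$ are from commuting. It bounds from below the noise of an associated quantum measurement, and Polterovich asked in \cite{P2} how fast it must grow as the supports of the functions shrink. On surfaces, answers were given by Buhovsky--Logunov--Tanny \cite{BLT} and by Payette \cite{Pa}. The purpose of this note is to give a simpler proof of Payette's main theorem, in the following form (Theorem~\ref{thm:main} is the full statement).

\medskip
\noindent\textsc{Poisson bracket theorem:} Let $\U$ be a finite cover of a closed symplectic surface $(M,\omega)$ by open discs of area at most $c$. If $M=S^2$, suppose that no two of the discs cover $M$. Let $X\subset M$ be a set of $m$ points, no two of which lie in a common disc of $\U$. Then every partition of unity $\F$ subordinate to $\U$ satisfies
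\[ pb(\F)\,c\ \ge\ \frac12 \qquad\text{and}\qquad pb(\F)\,\Area(M,\omega)\ \ge\ \frac m2 . \]

\noindent Three features distinguish our treatment from that of \cite{Pa}.

\smallskip
(i) One argument, carried out on $M$ itself, handles all surfaces. Its tools are the Jordan--Schoenflies theorem, Sard's theorem and Fubini's theorem.

\smallskip
(ii) The hypothesis on the sphere is implied by each of those in \cite{Pa}, for instance by $m\ge3$, and it is necessary.

\smallskip
(iii) The integral estimates behind the theorem hold with constant $1$ in all cases, including those where \cite{Pa} obtains $1/2$ or $1/3$.

\subsection{Preliminary notions}

Throughout, $M$ is a closed connected surface with an area form $\omega$. The Poisson bracket is given by $\dd f\wedge \dd g=\{f,g\}\,\omega$; the sign convention plays no role. We write $\|\cdot\|$ for the supremum norm. A \emph{cover by discs} is a finite cover $\U=\{U_i\}_{i\in I}$ of $M$ by open sets homeomorphic to $\R^2$. Nothing is assumed about their boundaries.

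\subsection{Poisson bracket invariant}

A \emph{positive collection} is a finite family $\F=\{f_i\}_{i\in I}$ of smooth nonnegative functions with $\sum_i f_i\ge1$. Partitions of unity are the case of equality. We write $\F\prec\U$ if the support of each $f_i$ lies in $U_i$. Set
\[ pb(\F):=\max_{a,b\in[-1,1]^I}\Big\|\Big\{\sum_i a_if_i,\sum_j b_jf_j\Big\}\Big\|,
\qquad P_\F:=\sum_{i,j\in I}|\{f_i,f_j\}| . \]
As in \cite{BLT,Pa}, we estimate integrals of $P_\F$. This suffices because
\begin{equation}\label{eq:pbP}
pb(\F)\ \ge\ \tfrac12\,\|P_\F\| ,
\end{equation}
a fact of linear algebra proved in Appendix~\ref{app}.

\subsection{Main concepts and results}

The notions in the first definition come from \cite{Pa}. The condition in the second was isolated by Shi and Lu \cite{SL}.

\begin{definition}
Let $\U$ be a cover by discs. Its \textbf{capacity} is $c(\U):=\max_i\Area(U_i,\omega)$. It is \textbf{localized} at a finite set $X$ if each $U_i$ contains at most one point of $X$. The \textbf{star function} of a positive collection $\F\prec\U$ is
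\[ C_\F(x):=\sum_{j\,:\,x\in U_j}\ \sum_{i\in I}\ \int_M|\{f_i,f_j\}|\,\omega \qquad (x\in M). \]
\end{definition}

\begin{definition}
A cover $\U$ by discs is \textbf{admissible} if $M$ is not a sphere, or if $U_i\cup U_j\ne M$ for all $i,j\in I$.
\end{definition}

\begin{remark}\label{rmk:hyp}
All covers in the main theorem of \cite{Pa} are admissible. Indeed, on the sphere that theorem makes one of two assumptions. The first is that $\U$ is localized at three or more points, and two discs can then contain only two of these points. The second is that certain stars $St(x):=\bigcup_{U_j\ni x}U_j$, at least one in number, are \emph{confined}: some component of $\partial\overline{St(x)}$ lies in no disc of $\U$. But if $M=U_i\cup U_j$ and, say, $x\in U_i$, then $\partial\overline{St(x)}\subset M\setminus U_i\subset U_j$, so no star is confined.
\end{remark}

Everything follows from the next estimate.

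\begin{theorem}[Star inequality]\label{thm:star}
If $\U$ is an admissible cover by discs and $\F\prec\U$ is a positive collection, then $C_\F(x)\ge1$ for every $x\in M$.
\end{theorem}

Following \cite{Pa}, we average it over $x$.

\begin{corollary}[Abstract Poisson bracket theorem]\label{cor:abstract}
Under the same hypotheses, every finite positive Borel measure $\mu$ on $M$ satisfies
\[ \mu(M)\ \le\ \max_{j\in I}\mu(U_j)\cdot\int_M P_\F\,\omega . \]
\end{corollary}

\begin{proof}
We have $\mu(M)\le\int_M C_\F\,\dd\mu=\sum_{j}\mu(U_j)\sum_i\int_M|\{f_i,f_j\}|\,\omega$.
\end{proof}

\begin{theorem}[Poisson bracket theorem]\label{thm:main}
Let $\U$ be an admissible cover by discs, localized at a set $X$ of $m\ge1$ points, and let $\F\prec\U$ be a positive collection. Then
\[ \int_M P_\F\,\omega\ \ge\ m,\qquad
\int_M P_\F\,\omega\ \ge\ \frac{\Area(M,\omega)}{c(\U)},\qquad
\max_{i\in I}\int_{U_i}P_\F\,\omega\ \ge\ 1 . \]
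In particular, $\|P_\F\|\,\Area(M,\omega)\ge m$ and $\|P_\F\|\,c(\U)\ge1$.
\end{theorem}

\begin{proof}
In Corollary~\ref{cor:abstract}, take for $\mu$ the counting measure of $X$, then $\omega$, then $P_\F\,\omega$. In the last case divide by $\int_MP_\F\,\omega$, which is positive by the first case.
\end{proof}

By Remark~\ref{rmk:hyp}, this contains every case of the Poisson bracket theorem of \cite[\S1.4]{Pa}. Together with \eqref{eq:pbP}, it gives the statement at the beginning of this note.

\subsection{Poisson bracket conjecture in dimension two}

Polterovich's question \cite[Question~8.1]{P2} is whether $pb(\F)\,e_H(\U)$ has a positive lower bound depending only on $(M,\omega)$. Here $\U$ is a cover by displaceable sets, and $e_H(\U)$ is the largest of their displacement energies. On surfaces, this reduces to bounding $pb(\F)\,c(\U)$ from below for covers by discs of area less than $\Area(M,\omega)/2$; see \cite[Remark~1.2 and Theorems~1.5, $1.5'$]{BLT}. Two such discs cannot cover $M$. Thus Theorem~\ref{thm:main} applies on every closed surface, the sphere included.

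\subsection{Comparison with the literature}

Buhovsky--Logunov--Tanny proved $C_\F(x)\ge1$ for displaceable discs when $x$ lies in only one disc, which is then called \emph{essential} \cite[proof of Theorem~1.7]{BLT}. This result goes back to the first version of that paper, by Buhovsky and Tanny. We borrow from their argument the discs enclosed by level circles and the count of oscillations along these circles, which ends in $\int_0^12(1-s)\,\dd s=1$. Shi and Lu \cite[Lemma~2.3]{SL} saw that this argument needs only that no two discs cover $M$.

The star inequality and the idea of averaging it are Payette's. He reduces the inequality to the case of an essential disc by merging all the discs that contain $x$. The merged set has to be confined. To achieve this, he puts the cover in general position and, in positive genus, lifts it to the universal cover. For localized covers of the sphere, he first passes to a torus by a ramified covering of degree $2$ or $3$. This requires modifying the functions and the area form near the branch points, it loses the degree in the constant, and it calls for an equivariant version of the argument to obtain the bound $m$. The bound on $\max_i\int_{U_i}P_\F\,\omega$ is then derived by Moser's method.

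The new step here is to keep the functions separate and to order all their level circles around $x$ by enclosed area. The position of a circle in this order plays the part that the value of the single function plays for an essential disc, and no reduction is needed. The choice $\mu=P_\F\,\omega$ replaces Moser's method.

The other known approach to general covers discretizes the levels, puts the resulting covers in generic position and averages over their permutations. It gives $\int_MP_\F\,\omega\ge\Area(M,\omega)/(2c(\U))$ for displaceable discs \cite[Theorem~1.5]{BLT}, which is half of our bound. It also gives $\int_MP_\F\,\omega\ge2$ for all admissible covers \cite{SL}, as well as versions for two different partitions of unity. We do not reprove these last results.

\subsection{Sharpness of the estimates}

Admissibility cannot be dropped: if two discs cover $M$, there is a subordinate partition of unity whose only nonzero members are $f$ and $1-f$, and then $P_\F=0$. The constant in Theorem~\ref{thm:star} is optimal, by the examples in \cite[\S3.2]{Pa}. Whether that theorem holds for all admissible covers of the sphere is the question posed at the end of \cite[\S1.7]{Pa}.

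\subsection{Structure of the paper}

Section~\ref{sec:proofs} proves Theorem~\ref{thm:star}: subsection~\ref{sec:circles} records the elementary facts we need about level circles, and subsection~\ref{sec:star} contains the ordering argument. Appendix~\ref{app} proves \eqref{eq:pbP}.

\section{Proofs of the main results}\label{sec:proofs}

Fix an admissible cover $\U$ by discs and a positive collection $\F\prec\U$.

\subsection{Level circles}\label{sec:circles}

A \emph{level} is a pair $(i,t)$, where $i\in I$ and $t>0$ is a regular value of $f_i$. The set $f_i^{-1}(t)$ then consists of finitely many smooth circles in $U_i$, possibly none, which we call the \emph{circles of the level}. We give the set $\LL\subset I\times(0,\infty)$ of levels the product of counting measure and Lebesgue measure, denoted $|\cdot|$. By Sard's theorem, for any numbers $t_i\ge0$,
\begin{equation}\label{eq:sard}
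\big|\{(i,t)\in\LL:\ t<t_i\}\big|=\sum_{i}t_i .
\end{equation}
We shall use the coarea formula in the form
\begin{equation}\label{eq:coarea}
\int_M|\{f_i,f_j\}|\,\omega=\int_0^\infty\Big(\int_{f_j^{-1}(t)}|\dd f_i|\Big)\dd t .
\end{equation}
On the open set where $\dd f_j\ne0$, this is Fubini's theorem in charts having $f_j$ as a coordinate. The critical points of $f_j$ contribute nothing on the left, and they affect only a null set of values $t$ on the right.

By the Jordan--Schoenflies theorem, a smooth circle $\gamma\subset U_i$ bounds a unique closed disc in $U_i$. The next lemma is the only place where admissibility is used.

\begin{lemma}\label{lem:inside}
This disc is the same for all $i$ such that $\gamma\subset U_i$; denote it by $D(\gamma)$. If $\gamma,\gamma'$ are two such circles and $\gamma\subset\inte D(\gamma')$, then $D(\gamma)\subset\inte D(\gamma')$.
\end{lemma}

\begin{proof}
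Let $\gamma$ bound closed discs $D\subset U_i$ and $D'\subset U_j$. Their interiors are connected, open and closed in $M\setminus\gamma$, so they are components of $M\setminus\gamma$. If $D\ne D'$, the discs therefore meet only along $\gamma$, and $D\cup D'$ is a sphere embedded in the connected surface $M$. Then $M=D\cup D'=U_i\cup U_j$ is a sphere, contrary to admissibility.

For the second claim, $\gamma$ bounds a closed disc in $\inte D(\gamma')\cong\R^2$. That closed disc lies in a member of $\U$, so it is $D(\gamma)$.
\end{proof}

\begin{lemma}\label{lem:enclose}
Let $(i,t)$ be a level and let $K$ be a nonempty connected set on which $f_i>t$. Then $K\subset\inte D(\gamma)$ for some circle $\gamma$ of this level.
\end{lemma}

\begin{proof}
The component $Q$ of $\{f_i\ge t\}$ containing $K$ is a compact surface in $U_i$, bounded by circles of the level. Its interior is connected and contains $K$. For each boundary circle $\gamma$, this interior either lies in $\inte D(\gamma)$ or misses $D(\gamma)$. If it missed all these discs, their union with $Q$ would be a nonempty compact open subset of $U_i\cong\R^2$, which is impossible.
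\end{proof}

\subsection{Star inequality}\label{sec:star}

\begin{proof}[Proof of Theorem~\ref{thm:star}]
Fix $x\in M$.

\smallskip
\emph{Step 1 -- Ordering the levels.} For a level $(j,t)$, let $a(j,t)$ be the largest area of $D(\gamma)$ among the circles $\gamma$ of this level with $x\in\inte D(\gamma)$, and let $\gamma_{j,t}$ be a circle attaining it. If there is no such circle, put $a(j,t)=0$. Since $D(\gamma)\subset U_j$, we have $x\in U_j$ whenever $a(j,t)>0$.

Lemma~\ref{lem:enclose} with $K=\{x\}$ shows that $a(j,t)>0$ for $t<f_j(x)$, while $a(j,t)=0$ for $t>\|f_j\|$. By \eqref{eq:sard} and $\sum_jf_j(x)\ge1$,
\[ 1\le|\{a>0\}|<\infty . \]
Now let $(j,t)$ and $(i,t')$ be levels with $a(j,t)>0$. Then
\begin{equation}\label{eq:nest}
t'<\min_{\gamma_{j,t}}f_i\quad\Longrightarrow\quad a(i,t')>a(j,t).
\end{equation}
Indeed, Lemma~\ref{lem:enclose} with $K=\gamma_{j,t}$ and Lemma~\ref{lem:inside} give a circle $\gamma'$ of the level $(i,t')$ with $x\in D(\gamma_{j,t})\subset\inte D(\gamma')$.

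Taking $i=j$ in \eqref{eq:nest}, we see that $a(j,\cdot)$ is nonincreasing, and strictly decreasing where it is positive. So $a$ is measurable and takes each positive value only finitely often. Hence $A\mapsto|\{a>A\}|$ is continuous on $[0,\infty)$. It is at least $1$ at $A=0$, and it vanishes at $A=\Area(M,\omega)$.

\smallskip
\emph{Step 2 -- Oscillation along the largest circles.} For a level $(j,t)$, put
\[ V(j,t):=\sum_{i\in I}\int_{f_j^{-1}(t)}|\dd f_i| . \]
Given $s\in(0,1)$, Step 1 provides $A>0$ with $|\{a>A\}|=s$. Suppose that $a(j,t)>A$, and write $\gamma=\gamma_{j,t}$. By \eqref{eq:nest}, every level $(i,t')$ with $t'<\min_\gamma f_i$ also belongs to $\{a>A\}$. Thus \eqref{eq:sard} gives
\[ \sum_i\min_\gamma f_i\le s . \]
On the other hand, $\sum_i\max_\gamma f_i\ge1$ because $\sum_if_i\ge1$. The total variation of a function around a circle is at least twice the difference between its extreme values, so
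\[ V(j,t)\ \ge\ 2\sum_i\Big(\max_\gamma f_i-\min_\gamma f_i\Big)\ \ge\ 2(1-s). \]
This holds on all of $\{a>A\}$. Therefore
\begin{equation}\label{eq:distribution}
\big|\{a>0\}\cap\{V\ge2(1-s)\}\big|\ \ge\ s\qquad\text{for all }s\in(0,1).
\end{equation}

\smallskip
\emph{Step 3 -- Integration.} Recall that $a(j,t)>0$ implies $x\in U_j$. By \eqref{eq:coarea}, and then by \eqref{eq:distribution} with $s=1-u/2$,
\begin{align*}
C_\F(x)&=\sum_{j\,:\,x\in U_j}\int_0^\infty V(j,t)\,\dd t\ \ge\ \int_{\{a>0\}}V\\
&=\int_0^\infty\big|\{a>0\}\cap\{V\ge u\}\big|\,\dd u\ \ge\ \int_0^2\Big(1-\frac u2\Big)\dd u\ =\ 1 .\qedhere
\end{align*}
\end{proof}

\appendix

\section{Comparison of the two invariants}\label{app}

Inequality \eqref{eq:pbP} is, up to the value of the constant, the two-dimensional case of \cite[Lemma~1.3]{BLT}. For completeness we prove it, by the standard device of choosing a pair of vectors of maximal determinant.

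\begin{lemmaA}
Every finite family $\F$ of smooth functions on $M$ satisfies $\|P_\F\|\le2\,pb(\F)$.
\end{lemmaA}

\begin{proof}
Evaluate all brackets at a fixed point $p$. Choose $G=\sum_i a_if_i$ and $H=\sum_j b_jf_j$, with coefficients in $[-1,1]$, so as to maximize $B:=|\{G,H\}|$. Then $B\le pb(\F)$. If $B=0$, all $\{f_i,f_j\}$ vanish at $p$, so assume $B>0$. Using suitable signs as coefficients, maximality gives $\sum_i|\{f_i,G\}|\le B$ and $\sum_i|\{f_i,H\}|\le B$. On a surface, brackets are $2\times2$ determinants, and so they satisfy the identity
\[ \{G,H\}\{f_i,f_j\}=\{f_i,G\}\{f_j,H\}-\{f_i,H\}\{f_j,G\}. \]
Summing absolute values over $i$ and $j$ yields $B\,P_\F(p)\le2B^2$. Hence $P_\F(p)\le2B\le2\,pb(\F)$.
\end{proof}

\end{document}
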